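\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks,linkcolor=magenta,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Halving Proof of the Hardness of\\ Fixed Sets and Correlated Equilibria}
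\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlated equilibria of a normal-form game are the solutions of a small linear program. The situation changes when strategy sets are high-dimensional convex bodies. Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang recently proved that finding an approximate correlated equilibrium with a prescribed polynomial support is then \PPAD-hard. The core of their result is the hardness of \emph{fixed sets}, which they establish by tracking the entropy of a Markov chain across many time scales.

We give a short and elementary proof. We keep their multi-scale map and replace its analysis by one induction: split the candidate set at its coordinatewise median, recurse on the halves, and take a maximum. Unless the set reveals an approximate fixed point, this yields a convex function that the map decreases at every point of the set, which is impossible for a fixed set. The argument works in the maximum norm, so it can start from polymatrix games. This also shortens the passage to polytope games and strengthens the conclusion: hardness at inverse-polynomial accuracy holds with two players and without the PCP-for-PPAD conjecture.
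\end{abstract}

\section{Introduction}

In a \emph{correlated equilibrium} (CE), a notion due to Aumann~\cite{Aum74}, a mediator draws a strategy profile and tells each player its own part, and no player gains by disobeying. Obedience is a linear condition on the mediator's distribution. CEs can therefore be found efficiently in normal-form games, and also in many succinct games with polynomially many strategies per player~\cite{PR08}. For larger strategy sets, such as a cube or a polytope given by inequalities, the complexity of the problem was open for a long time.

Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang~\cite{ADF26a,ADF26b} showed that it is \PPAD-hard under every prescribed polynomial bound on the support. Their central object is a \emph{fixed set} of a map $g$, that is, a nonempty finite set $S$ with $S\subseteq\conv g(S)$. Their reduction is easy to describe: run logarithmically many copies of a Brouwer map side by side, at geometrically decreasing speeds.

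The analysis is more delicate. It attaches a Markov chain to the fixed set, shows that the entropy of the resolvents of this chain is monotone, and selects a scale at which the entropy barely changes. It then bounds a conditional variance by Pinsker's inequality. The variance computation is Euclidean, so the source problem must be hard on average over its coordinates. For explicit polytope games, this is why inverse-polynomial accuracy is reached there only under the PCP-for-PPAD conjecture~\cite{BPR16}. To our knowledge, no other proof has appeared.

\begin{question}\label{q:main}
Is there an elementary reason why a small fixed set of the multi-scale map must reveal a fixed point?
\end{question}

\subsection{Our results}

We answer Question~\ref{q:main} by counting. A fixed set of $r$ copies that reveals no approximate fixed point must have at least $2^r$ points. This gives a new proof of the main theorem of~\cite{ADF26a}. (Approximate fixed sets are defined in Definition~\ref{def:fixedset}, exactly as in that paper.)

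\begin{introtheorem}[{\cite[Theorem~1]{ADF26a}}]\label{th:sets}
Let $C\ge1$ be a constant. For some $c>0$, it is \PPAD-hard to find a $d^{-c}$-fixed set with at most $d^C$ points of a given polynomial-time computable Lipschitz map $g:[0,1]^d\to[0,1]^d$.
\end{introtheorem}

\paragraph{Proof sketch.}
If $S\subseteq\conv g(S)$, then no convex function $Q$ satisfies $Q(g(p))<Q(p)$ at every $p\in S$, because $\max_S Q\le\max_{g(S)}Q$. We construct such a function whenever $|S|<2^r$ and $S$ reveals no approximate fixed point.

Look at the slowest copy, and let $m$ be the coordinatewise median of $S$ in that copy. The points near $m$ all drift in a common direction, so a linear function decreases at all of them. Every other point lies strictly on one side of a coordinate hyperplane through $m$, and each such side holds at most half of $S$. For each side, induction provides a convex function of the other $r-1$ copies, and the slowest copy moves too little to cancel its decrease. Taking a maximum combines these $2n+1$ functions into one, where $n$ is the dimension of a copy. The full argument is Lemma~\ref{lem:halving}, and it involves no probability.

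\medskip
The same function $Q$ rules out small correlated equilibria of the imitation game.

\begin{introtheorem}[{\cite[Theorems~2 and~3]{ADF26a}}]\label{th:concave}
Let $C\ge1$ be a constant. Consider two-player concave games in which both strategy sets are $[0,1]^d$ and each utility is quadratic in its owner's strategy. For some $c>0$, finding a $d^{-c}$-CE with at most $d^C$ profiles in its support is \PPAD-hard. A randomized algorithm that solves this problem with probability $2/3$ makes $2^{\Omega(d/\log d)}$ utility queries in the worst case.
\end{introtheorem}

Our induction works in the maximum norm. We can therefore start from polymatrix games, whose payoff differences are already affine. No polynomial approximation of gates and no auxiliary players are needed, and the shorter reduction proves more.

\begin{introtheorem}\label{th:polytope}
Let $C\ge1$ be a constant. For some $c>0$, it is \PPAD-hard to find an $N^{-c}$-CE with at most $N^C$ profiles in its support in a two-player multilinear game on explicit rational polytopes, where $N$ is the encoding length of the game.
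\end{introtheorem}

Theorem~\ref{th:polytope} implies both parts of~\cite[Theorem~4]{ADF26a}. That theorem uses a large constant number of players, and it requires either exponentially small error or the PCP-for-PPAD conjecture. Table~\ref{tab:compare} compares the two proofs. The only results we import are the hardness of polymatrix games and, for the query bound, the query complexity of Brouwer fixed points. The separate results of~\cite{ADF26a} on swap regret and $\Phi$-equilibria are not our subject.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{0.17\textwidth}p{0.43\textwidth}p{0.32\textwidth}@{}}
\toprule
Step & Proof in \cite{ADF26a,ADF26b} & This paper\\
\midrule
\PPAD-hard source & Euclidean Brouwer~\cite{Rub16}; generalized circuits; PCP-for-PPAD & Polymatrix games\\[3pt]
Analysis of the multi-scale map & Resolvents, entropy monotonicity, choice of a scale, Pinsker's inequality, variance bounds & One induction on the number of copies\\[3pt]
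Polytope games & Sawtooth polytope, Bernstein polynomials, copy players, agreement gadget & Sawtooth polytope\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Further related work}

\paragraph{Ideas taken from earlier work.}
Fixed sets, the multi-scale map, and the use of convex functions to test a fixed set are all due to~\cite{ADF26a,ADF26b}. Our only change to the map is to allow clipping at the boundary of the cube. The imitation game is standard~\cite{MT10,Bab16} and was applied to fixed sets in~\cite{ADF26a}. That paper also had the idea of moving the quadratic penalty into a polytope built from Yarotsky's sawtooth approximation of the square~\cite{Yar17}; see~\cite{BHH20} for related formulations. Affine variational inequalities on the cube are a familiar starting point for \PPAD\ reductions (e.g.,~\cite{BC26}). The new parts here are the halving lemma and the two-player reduction of Section~\ref{sec:polytope}.

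\paragraph{Halving in the maximum norm.}
Our decomposition around the median resembles the algorithm of Chen, Li, and Yannakakis~\cite{CLY24} for $\ell_\infty$-contractions, which discards half of the candidate solutions using pyramids around a balanced point. They halve to obtain a query upper bound, while we halve to construct a convex function.

\paragraph{Equilibria with small support.}
At constant accuracy, swap regret minimization computes CEs efficiently even over large strategy sets~\cite{DDFG24,PR24}. Cheval, Horn, Paul, and Shirmohammadi~\cite{CHPS26} place exact CEs of extensive-form games in \PPAD, and prove hardness under particular quadratic support bounds. Chen, Daskalakis, Farina, Golowich, and Platanos~\cite{CDFGP26} use relative entropy to prove hardness for mixtures of few product distributions in normal-form games. Neither hardness result covers arbitrary polynomial support bounds. A proof of the PCP-for-PPAD conjecture has been announced~\cite{OAI26}; we do not use it.

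\section{Preliminaries}

\paragraph{Notation.}
As in~\cite{ADF26a}, the Euclidean norm on $\R^d$ is normalized, $\norm{x}_2^2=\frac1d\sum_i x_i^2$, and inner products are not. Thus $\norm{x}_\infty\le\sqrt d\,\norm{x}_2$. Lipschitz constants refer to $\norm{\cdot}_\infty$ unless we say otherwise. The map $\clip$ replaces each coordinate by the nearest number in $[0,1]$. We write $\cX=[0,1]^n$, and $\cE=\{\pm e_1,\dots,\pm e_n\}$ for the signed unit vectors.

\subsection{Games and their representation}

A two-player \emph{concave game} has compact convex strategy sets and utilities $u_1,u_2$, each concave in its owner's strategy. It is a \emph{multilinear polytope game} if the strategy sets are polytopes and each utility is affine in each player's strategy separately. Such a game is given by listing the inequalities and the monomials, with rational coefficients. A distribution over profiles $(s,t)$ is an \emph{$\eps$-CE} if
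\[
\E[u_1(\phi_1(s),t)-u_1(s,t)]\le\eps
\qquad\text{and}\qquad
\E[u_2(s,\phi_2(t))-u_2(s,t)]\le\eps
\]
for all maps $\phi_1,\phi_2$ from the respective strategy sets to themselves.

We use the output model of~\cite{ADF26a}, in which a distribution is a finite list of rational points and their probabilities. All our utilities are bounded by absolute constants. Rescaling them to $[0,1]$ changes the accuracy by a constant factor, which a larger $c$ absorbs.

\subsection{Fixed point problems}

A \emph{field} is a $1$-Lipschitz map $v:\cX\to[-1,1]^n$. Its step of size $\alpha\in(0,1]$ is
\[
f_\alpha(x)=\clip(x+\alpha v(x)),\qquad\text{so that}\qquad\norm{f_\alpha(x)-x}_\infty\le\alpha.
\]
We call $x\in\cX$ a \emph{$\delta$-solution} if $\norm{f_1(x)-x}_\infty\le\delta$. We rely on two published theorems.

\begin{theorem}[Rubinstein~\cite{Rub18}; see also~\cite{DFHM24}]\label{th:polymatrix}
For some constant $\eps_0>0$, it is \PPAD-hard to find an $\eps_0$-Nash equilibrium of a polymatrix game with two actions per player, degree at most three, and edge payoffs in $[0,1]$.
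\end{theorem}

In such a game the players are the vertices of a graph, each edge carries a two-player game, and a player earns the sum of its edge payoffs. An $\eps_0$-Nash equilibrium is a mixed profile at which no player can gain more than $\eps_0$.

\begin{theorem}[Babichenko~\cite{Bab16}, building on~\cite{HPV89}]\label{th:query}
For some constants $\lambda,\eps_1>0$, a randomized algorithm that, for every $\lambda$-Lipschitz $f:\cX\to\cX$, finds with probability $2/3$ a point $x$ with $\norm{f(x)-x}_\infty\le\eps_1$ must make $2^{\Omega(n)}$ queries to $f$.
\end{theorem}

\begin{corollary}\label{cor:source}
There is a rational constant $\delta\in(0,1]$ for which the following hold.
\begin{enumerate}
\item[(a)] Finding a $\delta$-solution is \PPAD-hard for affine fields $v(x)=Ax+b$, where all coefficients have $O(1)$ bits and each row and column of $A$ has at most three nonzero entries, each at most $1/3$ in absolute value.
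\item[(b)] Finding a $\delta$-solution of a general field with probability $2/3$ takes $2^{\Omega(n)}$ queries.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), round the payoffs in Theorem~\ref{th:polymatrix} to $O(1)$ bits, at the cost of halving $\eps_0$. Let $x_i$ be the probability that player $i$ takes its first action. Let $6v_i(x)$ be the payoff of that action minus the payoff of the other. An edge $ij$ contributes to $6v_i$ an affine function of $x_j$ with values in $[-1,1]$, so $v$ is a field of the stated form. If $v_i(x)\ge0$, player $i$ can gain
\[
6v_i(x)(1-x_i)\le6\min\{v_i(x),1-x_i\}=6\,|f_1(x)_i-x_i|,
\]
and the case $v_i(x)<0$ is symmetric. Hence any $\delta\le\eps_0/12$ works. For (b), take $v(x)=(f(x)-x)/(\lambda+1)$, for which no clipping occurs, and $\delta\le\eps_1/(\lambda+1)$.
\end{proof}

We fix this $\delta$ and say \emph{solution} for $\delta$-solution. By adding dummy coordinates, we may assume that $n$ exceeds any given constant.

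\section{Fixed sets and convex test functions}

\begin{definition}[\cite{ADF26a}]\label{def:fixedset}
A finite set $S\subset[0,1]^d$ is an \emph{$\eps$-fixed set} of $g:[0,1]^d\to[0,1]^d$ if some Markov chain on $S$, started from a stationary distribution, has consecutive states $X,X'$ with
\[
\E\,\norm{X-\E[g(X')\mid X]}_2\le\eps.
\]
\end{definition}

A \emph{test function} is a convex $1$-Lipschitz function $Q:[0,1]^d\to[0,1]$. Let $X,Y,Z$ be finitely supported random variables with $X,Y\in[0,1]^d$. Jensen's inequality gives $\E Q(\E[Y\mid Z])\le\E Q(Y)$, so every test function satisfies
\begin{equation}\label{eq:jensen}
\E Q(X)-\E Q(Y)\le\E\,\norm{X-\E[Y\mid Z]}_\infty\le\sqrt d\;\E\,\norm{X-\E[Y\mid Z]}_2.
\end{equation}

\subsection{The halving lemma}

Fix a field $v$ and put $\rho=\delta/32$. A point of $\cX^r$ consists of $r$ \emph{blocks}, each in $\cX$. Following~\cite{ADF26a}, we move the blocks at geometrically decreasing speeds:
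\[
g_r(x^{(1)},\dots,x^{(r)})=\bigl(f_{\alpha_1}(x^{(1)}),\dots,f_{\alpha_r}(x^{(r)})\bigr),\qquad\alpha_\ell=\rho^{2\ell}.
\]
We first note that nearby non-solutions drift in a common direction.

\begin{lemma}\label{lem:drift}
For every $m\in\cX$ there is $w\in\cE$ such that $\ip{w,x-f_\alpha(x)}\ge\alpha\delta/2$ for all $\alpha\in(0,1]$ and all non-solutions $x$ with $\norm{x-m}_\infty\le\delta/4$.
\end{lemma}

\begin{proof}
If there is no such non-solution, any $w$ will do. Otherwise fix one, $y$, and a coordinate $i$ of $y$ that $f_1$ moves by more than $\delta$. Suppose it moves down, so that $y_i>\delta$ and $v_i(y)<-\delta$. Each $x$ in question is within $\delta/2$ of $y$, so $x_i>\delta/2$ and $v_i(x)<-\delta/2$. Hence $x_i-f_\alpha(x)_i=\min\{x_i,-\alpha v_i(x)\}\ge\alpha\delta/2$, and we take $w=e_i$. If the coordinate moves up, the symmetric argument gives $w=-e_i$.
\end{proof}

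All three theorems rest on the next lemma.

\begin{lemma}[Halving]\label{lem:halving}
Let $S\subset\cX^r$ have fewer than $2^r$ points, and suppose that no block of any of them is a solution. Then there is a test function $Q$ on $\cX^r$ with
\[
Q(p)-Q(g_r(p))\ge4\rho^{2r+1}\qquad\text{for every }p\in S.
\]
\end{lemma}

\begin{proof}
We induct on $r$. If $S$ is empty, as it must be when $r=0$, take $Q=0$. Otherwise write points as $(z,x)\in\cX^{r-1}\times\cX$, so that $x$ is the slowest block, and let $\alpha=\rho^{2r}$.

Let $m\in\cX$ be a coordinatewise median of the last blocks of the points of $S$, counted with multiplicity. For each $e\in\cE$, the set
\[
S_e=\{z:(z,x)\in S\text{ for some $x$ with }\ip{e,x-m}>0\}
\]
has at most $|S|/2<2^{r-1}$ points. Let $Q_e$ be the test function that induction provides for $S_e$, and let $w$ be the direction that Lemma~\ref{lem:drift} provides for $m$. Define $F$ to be the maximum of the pieces
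\[
F_0(z,x)=3\rho+\tfrac12\ip{w,x-m}
\qquad\text{and}\qquad
F_e(z,x)=\ip{e,x-m}+\rho\,Q_e(z)\quad(e\in\cE);
\]
see Figure~\ref{fig:pieces}. Every piece is convex, $2$-Lipschitz, and at most $2$, and $F(z,x)\ge\norm{x-m}_\infty\ge0$. So $Q=F/2$ is a test function. It remains to show that $F$ drops by at least $8\rho\alpha$ at each point of $S$.

Fix $(z,x)\in S$, let $(z',x')=g_r(z,x)$, and put $t=\norm{x'-m}_\infty$. Then
\begin{equation}\label{eq:floor}
\norm{x-x'}_\infty\le\alpha<\rho
\qquad\text{and}\qquad
F(z',x')\ge\max\{t,\;3\rho-t/2\}\ge2\rho.
\end{equation}
Choose a piece that attains the maximum at the image $(z',x')$. This piece is at most $F$ at $(z,x)$, so $F$ drops at least as much as the piece does.

\emph{Case 1: the piece is $F_0$.} By~\eqref{eq:floor}, $t\le F_0(z',x')\le3\rho+t/2$. Thus $t\le6\rho$, and $\norm{x-m}_\infty\le7\rho\le\delta/4$. Since $x$ is not a solution, Lemma~\ref{lem:drift} gives
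\[
F_0(z,x)-F_0(z',x')=\tfrac12\ip{w,x-x'}\ge\alpha\delta/4=8\rho\alpha.
\]

\emph{Case 2: the piece is $F_e$.} By~\eqref{eq:floor} and $Q_e\le1$, we have $\ip{e,x'-m}\ge\rho$. Thus $\ip{e,x-m}>0$, and $z\in S_e$. Since $z'=g_{r-1}(z)$, the choice of $Q_e$ gives
\[
F_e(z,x)-F_e(z',x')\ge-\alpha+\rho\cdot4\rho^{2r-1}=3\alpha\ge8\rho\alpha.\qedhere
\]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.2,font=\small]
\fill[blue!8] (-2,-2)--(6,-6)--(6,6)--(-2,2)--cycle;
\draw[gray,dashed] (-11,0)--(11,0) (0,-11)--(0,11);
\draw (-11,-11) rectangle (11,11);
\draw[thick] (-2,-2)--(6,-6)--(6,6)--(-2,2)--cycle;
\draw[thick] (-2,2)--(-11,11) (-2,-2)--(-11,-11) (6,6)--(11,11) (6,-6)--(11,-11);
\fill (0,0) circle (0.3);
\node at (1.2,-1.2) {$m$};
\node at (3.6,2) {$F_0$};
\node at (8.6,2) {$F_{e_1}$};
\node at (-7.5,2) {$F_{-e_1}$};
\node at (-2.6,8) {$F_{e_2}$};
\node at (-2.9,-8) {$F_{-e_2}$};
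\end{tikzpicture}
\caption{The piece attaining the maximum as a function of the slowest block, for $n=2$, $w=e_1$, and all $Q_e=0$. The region of $F_0$ stays close to the median $m$. The region of each $F_e$ stays strictly on one side of a dashed median line.}
\label{fig:pieces}
\end{figure}

The function $Q$ appears only in the analysis. None of the reductions computes it.

\begin{remark}
The bound $2^r$ is exact when $\delta<1/4$. Take $n=1$ and $v(x)=x-\frac12$. Then $S=\{\frac14,\frac34\}^r$ lies inside the box $\conv g_r(S)$, and neither $\frac14$ nor $\frac34$ is a solution.
\end{remark}

\subsection{Hardness of computing fixed sets}

\paragraph{Choosing the parameters.}
One choice serves all three theorems. Given $C$, set
\[
r=3\lceil C\rceil\lceil\log_2n\rceil,\qquad d=nr,\qquad g=g_r,\qquad\gamma=4\rho^{2r+1}.
\]
Then $2^r\ge n^{3C}$, and $n\le d<n^3$ for large $n$. As $\rho$ is constant and $r=O(\log n)$, we have $\gamma\ge n^{-O(1)}$. So there is an integer $c$, depending only on $C$, such that $\eps=n^{-c}$ satisfies
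\begin{equation}\label{eq:params}
2\sqrt{2d\eps}<\gamma.
\end{equation}
Note that $d^C<2^r$ and $d^{-c}\le\eps$.

\begin{proof}[Proof of Theorem~\ref{th:sets}]
Let $v$ be a field from Corollary~\ref{cor:source}(a). The map $g$ is computable in polynomial time. It is $2$-Lipschitz in both $\norm{\cdot}_\infty$ and $\norm{\cdot}_2$, since the absolute row and column sums of $A$ are at most one.

Let $S$ be a $d^{-c}$-fixed set of $g$ with $|S|\le d^C$, and let $X,X'$ be as in Definition~\ref{def:fixedset}. Suppose that no block of a point of $S$ is a solution, and take $Q$ from Lemma~\ref{lem:halving}. Since $X$ and $X'$ have the same law, \eqref{eq:jensen} gives
\[
\gamma\le\E Q(X)-\E Q(g(X))=\E Q(X)-\E Q(g(X'))\le\sqrt d\,\eps,
\]
which contradicts~\eqref{eq:params}. We can therefore find a solution by checking all $r|S|$ blocks.
\end{proof}

\begin{remark}[Sampling access]
Let $q$ be the probability that some block of $X$ is a solution. Applying Lemma~\ref{lem:halving} to the points of $S$ with no such block gives $(1-q)\gamma-q\le\sqrt d\,\eps\le\gamma/2$, so $q\ge\gamma/4$. Under a polynomial support bound, a sampler for $X$ is thus enough for a randomized reduction. The entropy argument gives a constant lower bound on this probability, and a remark in~\cite{ADF26a} uses it to treat samplers with superpolynomial support. That extension is not part of the theorems above, and our argument does not recover it.
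\end{remark}

\subsection{Correlated equilibria in concave games}

\begin{proof}[Proof of Theorem~\ref{th:concave}]
Given a field, consider the imitation game on $[0,1]^d$ with
\[
u_1(x,y)=-\norm{x-y}_2^2,\qquad u_2(x,y)=-\norm{y-g(x)}_2^2.
\]
Draw $(X,Y)$ from a $d^{-c}$-CE with at most $d^C$ profiles. Player~1 may deviate to $\E[Y\mid X]$, and player~2 to $\E[g(X)\mid Y]$. Their expected gains are the left-hand sides of
\[
\E\,\norm{X-\E[Y\mid X]}_2^2\le\eps,\qquad\E\,\norm{Y-\E[g(X)\mid Y]}_2^2\le\eps.
\]
By~\eqref{eq:jensen} and Cauchy--Schwarz, every test function satisfies
\[
\E Q(X)\le\E Q(Y)+\sqrt{d\eps}\le\E Q(g(X))+2\sqrt{d\eps}<\E Q(g(X))+\gamma.
\]
Since $X$ takes fewer than $2^r$ values, Lemma~\ref{lem:halving} shows that a block of one of them is a solution. Corollary~\ref{cor:source}(a) now gives \PPAD-hardness.

For the query bound, each utility query can be answered with $r$ queries to $v$, and checking the blocks takes at most $rd^C$ more. By Corollary~\ref{cor:source}(b), the number of utility queries is $2^{\Omega(n)}=2^{\Omega(d/\log d)}$.
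\end{proof}

\section{Hardness of correlated equilibria in two-player polytope games}\label{sec:polytope}

Let $v$ be an affine field from Corollary~\ref{cor:source}(a), and keep the parameters above. Then $g=\clip\circ\,G$ for the affine map
\[
G(x^{(1)},\dots,x^{(r)})=\bigl(x^{(\ell)}+\alpha_\ell v(x^{(\ell)})\bigr)_{\ell=1}^r.
\]
Two features keep the imitation game from being multilinear: the clipping, and the square of a player's own strategy. The clipping can be left out of the utility, because a player confined to the cube clips its target when it best responds. For the square we use the sawtooth polytope of~\cite{ADF26a}, which we verify by a telescoping sum.

\subsection{A linear substitute for the square}

\begin{lemma}\label{lem:square}
Let $\cP_k\subset[0,1]^{k+1}$ consist of the points $s=(s_0,\dots,s_k)$ with $s_j\le2s_{j-1}$ and $s_j\le2-2s_{j-1}$ for $1\le j\le k$. Let $\kappa(s)=s_0-\sum_{j=1}^k4^{-j}s_j$. Then $\kappa(s)\ge s_0^2$ on $\cP_k$, and every $s_0\in[0,1]$ extends to a point $s\in\cP_k$ with $\kappa(s)\le s_0^2+4^{-k}$.
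\end{lemma}

\begin{proof}
Put $h_j=s_j(1-s_j)\in[0,1]$. The two constraints on $s_j$ say that $1-s_j\ge|1-2s_{j-1}|$. Squaring and rearranging gives $s_j\le4h_{j-1}-h_j$. Multiplying by $4^{-j}$ and summing over $j$ gives
\[
\kappa(s)\ge s_0-h_0+4^{-k}h_k=s_0^2+4^{-k}h_k.
\]
Equality holds for the feasible choice $s_j=1-|1-2s_{j-1}|$, $j=1,\dots,k$.
\end{proof}

Let $k$ be the least integer with $4^{-k}\le\eps$, and let $\cP=(\cP_k)^d$. For $s\in\cP$, let $\pi(s)\in[0,1]^d$ list the zeroth coordinates of its $d$ factors, and let $\bar\kappa(s)$ be the average of $\kappa$ over the factors. The payoff for imitating a target $a\in\R^d$ is
\[
U(s,a)=\tfrac2d\ip{\pi(s),a}-\bar\kappa(s),
\]
which is affine in each argument.

\begin{lemma}\label{lem:response}
For every $a\in\R^d$ there is $s^*\in\cP$ such that, for all $s\in\cP$,
\[
U(s^*,a)-U(s,a)\ge\norm{\pi(s)-\clip(a)}_2^2-\eps.
\]
\end{lemma}

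\begin{proof}
By Lemma~\ref{lem:square}, every $s$ has $U(s,a)\le\norm{a}_2^2-\norm{\pi(s)-a}_2^2$, and some $s^*$ with $\pi(s^*)=\clip(a)$ has $U(s^*,a)\ge\norm{a}_2^2-\norm{\clip(a)-a}_2^2-\eps$. In each coordinate, $\clip(a)$ lies between $\pi(s)$ and $a$. Hence
\[
\norm{\pi(s)-a}_2^2-\norm{\clip(a)-a}_2^2\ge\norm{\pi(s)-\clip(a)}_2^2.\qedhere
\]
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{th:polytope}]
Both players have the strategy set $\cP$, and their utilities are
\[
u_1(s,t)=U(s,\pi(t)),\qquad u_2(s,t)=U\bigl(t,G(\pi(s))\bigr).
\]
These are multilinear and take values in $[-3,4]$. The game can be written down in polynomial time. It has $O(dk)=O(n\log^2n)$ variables, inequalities, and monomials, with coefficients of $O(\log n)$ bits. Thus $n\le N<n^3$ for large $n$, even if the inequalities are written as a dense matrix. In particular, $N^C<2^r$ and $N^{-c}\le\eps$.

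Draw $(s,t)$ from an $N^{-c}$-CE with at most $N^C$ profiles, and put
\[
X=\pi(s),\qquad Y=\pi(t),\qquad W=\E[X\mid t].
\]
Given its recommendation, player~1 faces the payoff function $U(\cdot,\E[Y\mid s])$. Since $G$ is affine, player~2 faces $U(\cdot,G(W))$. These two targets clip to $\E[Y\mid s]$ and $g(W)$. Neither player gains more than $\eps$ by deviating as in Lemma~\ref{lem:response}, so
\[
\E\,\norm{X-\E[Y\mid s]}_2^2\le2\eps,\qquad\E\,\norm{Y-g(W)}_2^2\le2\eps.
\]
Now apply~\eqref{eq:jensen} three times, conditioning on $t$, $s$, and $t$ in turn. Together with Cauchy--Schwarz and~\eqref{eq:params}, this shows that every test function satisfies
\[
\E Q(W)\le\E Q(X)\le\E Q(Y)+\sqrt{2d\eps}\le\E Q(g(W))+2\sqrt{2d\eps}<\E Q(g(W))+\gamma.
\]
The variable $W$ is a function of $t$, so it takes fewer than $2^r$ values. By Lemma~\ref{lem:halving}, a block of one of them is a solution. The values of $W$ are weighted averages of the listed strategies, so we can compute them and check their blocks in polynomial time.
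\end{proof}

\section{Conclusions and future research}

The hardness of fixed sets, and of correlated equilibria in concave and polytope games, follows from one geometric fact: each additional time scale doubles the number of points needed to avoid a solution. Our polytope games still depend on the sawtooth constraints, which describe a finely curved cost with few inequalities. We do not know how to obtain the same effect from the strategy sets of extensive-form or Bayesian games. Doing so would extend the hardness under arbitrary polynomial support bounds to those classes. It would also be interesting to find the best exponent $c$ for a given $C$; our proof gives $c=O(C)$.

\section*{AI Disclosure}

The proofs and the text of this paper were produced by an AI system.

\end{document}
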